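\documentclass[10pt,journal,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{cor}{Corollary}
\theoremstyle{definition}
\newtheorem{defn}{Definition}
\newtheorem{remark}{Remark}

\newcommand{\etal}{\textit{et al.}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\Reals}{\mathbb{R}}
\newcommand{\ones}{\mathbf{1}}
\newcommand{\Adv}{\mathsf{Adv}}
\newcommand{\defined}{\triangleq}
\newcommand{\calI}{\mathcal{I}}
\newcommand{\calK}{\mathcal{K}}
\newcommand{\calR}{\mathcal{R}}
\newcommand{\calV}{\mathcal{V}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}

\title{Sharp bounds on inference from principal inertias}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The marginal distribution of a hidden variable $X$ and the principal inertias of $(X,Y)$ limit how often $X$ can be guessed from $Y$. Calmon \etal\ expressed this limit through a Fano-type inequality. In this paper, we look for the best inequality of this kind. We prove a bound that is never weaker than theirs, and show that it is attained, for every marginal distribution, when the constraint is on the maximal correlation. For arbitrary principal inertias this bound is not always attained, and we give a second, explicit bound that determines the largest advantage over blind guessing up to universal constants. The earlier inequality can overestimate the advantage by a factor of order $\sqrt m$ on an alphabet of size $m$. Finally, we prove that the error-rate function of maximal correlation is Schur-concave, and deduce the smallest error with which a function of $X$ taking a given number of values can be estimated.
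\end{abstract}

\section{Introduction}

An observer sees a random variable $Y$ and tries to guess a hidden variable $X$. In a security setting, $X$ is a secret and $Y$ is whatever has leaked about it. The designer of the system often knows the distribution of $X$, but has only a few statistics describing its dependence on $Y$. What error probability do these statistics guarantee?

Calmon, Varia, M\'edard, Christiansen, Duffy and Tessaro \cite{calmon13} studied this question when the statistics are the principal inertias, the largest of which is the squared maximal correlation. Their main theorem, which also appears in \cite{calmon17}, is a lower bound for the error probability that holds for every estimator. To our knowledge it is still the best bound in terms of these data. It does not say how small the error can actually be.

We make three contributions to this problem. First, we find the smallest error probability exactly under a maximal correlation constraint, for every marginal distribution and every value of the constraint. Second, for arbitrary principal inertias, we find the largest advantage over blind guessing up to universal constants. Third, we settle the maximal correlation case of a question from \cite{calmon13} on Schur-concavity, which leads to an optimal bound for estimating functions of $X$.

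Section \ref{sec:overview} summarizes the results and reviews earlier work. Section \ref{sec:bound} proves a bound that strengthens the one in \cite{calmon13}, and Section \ref{sec:maxcorr} shows that it is exact for maximal correlation. Section \ref{sec:general} treats arbitrary principal inertias. Section \ref{sec:functions} turns to functions of $X$, and Section \ref{sec:conclusion} lists what remains open. The two longer proofs are in the appendices.

\section{Overview of main results and related work}
\label{sec:overview}

\subsection{Notation}

The variable $X$ takes values in $[m]=\{1,\dots,m\}$, $m\ge2$, and has probability mass function (pmf) $p$ with positive entries. Unless stated otherwise, $p_1\ge\dots\ge p_m$. The alphabet of $Y$ is any finite set. We put $d\defined m-1$ and $[x]^+\defined\max\{x,0\}$. For a pmf $q$, $D_q$ is the diagonal matrix with diagonal $q$, and $\sqrt q$ is the entrywise square root. The all-ones vector is $\ones$, the coordinate vectors are $e_i$, and $\|\cdot\|$ is the Euclidean or Frobenius norm.

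The singular values of $D_p^{-1/2}P_{X,Y}D_{p_Y}^{-1/2}$, padded with zeros, are $1\ge\sqrt{\lambda_1(X;Y)}\ge\dots\ge\sqrt{\lambda_d(X;Y)}$. The numbers $\lambda_k(X;Y)$ are the \emph{principal inertias}, and $\rho_m(X;Y)=\sqrt{\lambda_1(X;Y)}$ is the \emph{maximal correlation}. Equivalently, the principal inertias are the eigenvalues of the quadratic form
\begin{equation}\label{eq:form}
Q(f)\defined\EE\big[\EE[f(X)|Y]^2\big]
\end{equation}
relative to $\EE[f(X)^2]$, on functions with $\EE[f(X)]=0$. They obey the Data Processing Inequality (DPI): none of them increases when either variable is passed through a channel \cite[Theorem 2]{kang}, \cite[Theorem 2]{calmon13}.

Let $Z=(Z_1,\dots,Z_m)$, $Z_i\defined p_{X|Y}(i|Y)$, be the posterior. The smallest error probability of an estimator of $X$ is $P_e=1-\EE[\max_iZ_i]$. For $1\ge\lambda_1\ge\dots\ge\lambda_d\ge0$, let $\calR(p,\lambda)$ be the set of joint distributions with $X\sim p$ and $\lambda_k(X;Y)\le\lambda_k$ for all $k$. We study
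\[
P_c^*(p,\lambda)\defined\sup_{\calR(p,\lambda)}(1-P_e),\qquad \Adv^*(p,\lambda)\defined P_c^*(p,\lambda)-p_1 .
\]
The best lower bound for $P_e$ in terms of $p$ and $\lambda$ is thus $1-P_c^*(p,\lambda)$.

We use von Neumann's trace inequality, Cauchy interlacing and the Courant--Fischer theorem without further reference \cite{horn}.

\subsection{Overview of main results}

The main theorem of Calmon \etal\ \cite[Theorem 3]{calmon13} states that $P_c^*(p,\lambda)\le U_1(p,\lambda)$, where
\begin{align}
U_1(p,\lambda)&\defined\min_{0\le\beta\le p_2}\Big\{\beta+\Big(f_0^*+\sum_{i=1}^m\big([p_i-\beta]^+\big)^2\Big)^{1/2}\Big\},\label{eq:U1}\\
f_0^*&\defined\sum_{i\le k^*}\lambda_ip_i+\sum_{i>k^*}\lambda_{i-1}p_i-\lambda_{k^*}\|p\|^2,\nonumber
\end{align}
$k^*\defined\max\{k:p_k\ge\|p\|^2\}$ and $\lambda_m\defined0$.

\subsubsection{The exact bound for maximal correlation}
Theorem \ref{thm:bound} gives a function $\Phi$ with $P_c^*\le\Phi\le U_1$. Theorem \ref{thm:exact} shows that the first inequality is an equality when all the $\lambda_k$ coincide. Explicitly, with $C_q\defined D_q-qq^T$,
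\begin{equation}\label{eq:main}
\min_{Y:\ \rho_m(X;Y)\le\rho}P_e\;=\;1-\max_{q}\Big\{p^Tq+\rho\tr\big(C_p^{1/2}C_qC_p^{1/2}\big)^{1/2}\Big\}
\end{equation}
for all $p$ and all $\rho\in[0,1]$. The maximum is a concave program over pmfs $q$ on $[m]$. The improvement over \eqref{eq:U1} is strict whenever $m\ge3$, $p$ is not uniform and $0<\rho<1$.

\subsubsection{Arbitrary principal inertias}
The identity $P_c^*=\Phi$ persists when the $\lambda_k$ are close to each other, but it fails in general. Theorem \ref{thm:general} gives a quantity $A(p,\lambda)$, defined by one scalar equation, such that
\[
\tfrac1{16}A(p,\lambda)\le\Adv^*(p,\lambda)\le4A(p,\lambda)
\]
for all $m$, $p$ and $\lambda$. No bound on the advantage in terms of $p$ and $\lambda$ can therefore improve on $4A$ by more than a factor of $64$.

\subsubsection{Estimating functions}
Theorem \ref{thm:schur} shows that \eqref{eq:main} is Schur-concave in $p$. Corollary \ref{cor:functions} then gives the smallest error probability for estimating a function of $X$ with $M$ values. This is the optimal form of \cite[Corollary 5]{calmon13}.

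\subsection{Background}

Witsenhausen \cite{wits} bounded the disagreement of binary functions of $X$ and $Y$ by means of maximal correlation, and Drach \etal\ \cite{drach} recently refined this using further singular values. Li and El Gamal \cite{li} bounded the guessing advantage when the maximal correlation is measured under a uniform input. Guntuboyina \cite{gunt} proved Fano-type inequalities for general $f$-divergences. Our Theorem \ref{thm:bound} starts from the same decomposition as the proof in \cite{calmon13}, but avoids its use of the Cauchy--Schwarz inequality.

The maximum in \eqref{eq:main} has a precedent in discrete choice theory. Mishra \etal\ \cite{mishra} computed the largest expected maximum of a real random vector with given mean and covariance by semidefinite programming. Ahipasaoglu, Li and Natarajan \cite{ahi} reduced this to a concave program over the simplex, and \eqref{eq:main} is their expression for mean $p$ and covariance $\rho^2C_p$. In that setting the random vector may have negative entries, which a posterior cannot. Imposing nonnegativity leads in general to a completely positive program \cite{unluturk}. The new content of Theorem \ref{thm:exact} is that here the extremal vector is always positive.

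The proof of Theorem \ref{thm:general} uses the optimal designs of Kiefer and Wolfowitz \cite{kw} and quadratic majorants in the style of Scarf \cite{scarf}. The passage from Schur-concavity to functions of $X$ follows \cite[Theorem 6]{calmon13}.

\section{A lower bound for the error probability}
\label{sec:bound}

For a pmf $q$ on $[m]$, let $R_q\defined D_q^{1/2}(I-\sqrt q\sqrt q^{\,T})$, so that $R_qR_q^T=C_q$. The matrix $R_p^TR_q$ has a singular value decomposition
\[
R_p^TR_q=\sum_{k=1}^d\sigma_k(q)\,u_kv_k^T,\qquad\sigma_1(q)\ge\dots\ge\sigma_d(q)\ge0,
\]
where $(u_k)$ and $(v_k)$ are orthonormal bases of $\sqrt p^{\perp}$ and $\sqrt q^{\perp}$. The numbers $\sigma_k(q)^2$ are the $d$ largest eigenvalues of $C_pC_q$.

\begin{defn}
With the maximum taken over pmfs $q$ on $[m]$, let
\begin{equation}\label{eq:Phi}
\Phi(p,\lambda)\defined\max_q\Big\{p^Tq+\sum_{k=1}^d\sqrt{\lambda_k}\,\sigma_k(q)\Big\}.
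\end{equation}
To each $q$ we associate the matrices
\[
S_q\defined\sum_{k=1}^d\sqrt{\lambda_k}\,u_kv_k^T,\qquad V_q\defined D_p^{1/2}\big(\sqrt p\sqrt q^{\,T}+S_q\big),\qquad P_q\defined V_qD_q^{1/2}.
\]
\end{defn}

The matrix $P_q$ has row sums $p$ and column sums $q$, but it may have negative entries. The next lemma identifies $\Phi$ as the value of the estimation problem when such entries are allowed.

\begin{lem}\label{lem:relax}
Call $V\in\Reals^{m\times m}$ \emph{admissible} for $(p,\lambda)$ if $VV^T\ones=p$ and the ordered singular values of $D_p^{-1/2}V$ are at most $1,\sqrt{\lambda_1},\dots,\sqrt{\lambda_d}$. Put $J(V)\defined\sum_is_iV_{ii}$, where $s\defined V^T\ones$. Then the maximum of $J$ over admissible matrices is $\Phi(p,\lambda)$. It is attained at $V_q$ for every maximizer $q$ in \eqref{eq:Phi}.
\end{lem}

\begin{proof}
We have $\|s\|^2=\ones^Tp=1$. Changing the sign of a column affects neither $J$ nor admissibility, so we may assume $s=\sqrt q$ for a pmf $q$. The matrix $B=D_p^{-1/2}V$ satisfies $B\sqrt q=\sqrt p$ and $B^T\sqrt p=\sqrt q$. Hence $B=\sqrt p\sqrt q^{\,T}+S$, where $S\sqrt q=0$, $S^T\sqrt p=0$, and the $k$-th singular value of $S$ is at most $\sqrt{\lambda_k}$. By von Neumann's inequality,
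\[
J(V)=\tr\big(D_p^{1/2}BD_q^{1/2}\big)=p^Tq+\tr\big(S^TR_p^TR_q\big)\le p^Tq+\sum_{k=1}^d\sqrt{\lambda_k}\,\sigma_k(q).
\]
The matrix $V_q$ is admissible and gives equality.
\end{proof}

\begin{thm}\label{thm:bound}
For all $p$ and $\lambda$,
\[
P_c^*(p,\lambda)\le\Phi(p,\lambda)\le U_1(p,\lambda).
\]
If $P_q$ has nonnegative entries for some maximizer $q$ in \eqref{eq:Phi}, then $P_c^*(p,\lambda)=\Phi(p,\lambda)$.
\end{thm}

\begin{proof}
Let $\hat X$ be an estimator with pmf $q$. Put $V=P_{X,\hat X}D_q^{-1/2}$, with a zero column wherever $q_i=0$. By the DPI, $V$ is admissible, and $J(V)=\Pr\{\hat X=X\}$. Lemma \ref{lem:relax} gives the first inequality. If $P_q$ is nonnegative for a maximizer $q$, it is a joint distribution in $\calR(p,\lambda)$ with trace $\Phi(p,\lambda)$. This gives the last claim.

For the second inequality, let $q$ be a maximizer. Since $\|R_q\|^2=1-\|q\|^2$,
\begin{equation}\label{eq:CS}
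\Phi(p,\lambda)=p^Tq+\tr\big((R_pS_q)^TR_q\big)\le p^Tq+\|R_pS_q\|\sqrt{1-\|q\|^2}.
\end{equation}
The rest of the argument is that of \cite{calmon13}. The eigenvalues $\tau_1\ge\dots\ge\tau_d$ of $R_p^TR_p$ on $\sqrt p^{\perp}$ satisfy $p_{k+1}\le\tau_k\le p_k$, and their sum is $1-\|p\|^2$. Therefore
\[
\|R_pS_q\|^2\le\sum_k\lambda_k\tau_k\le\lambda_{k^*}(1-\|p\|^2)+\sum_{k<k^*}(\lambda_k-\lambda_{k^*})p_k+\sum_{k=k^*}^d(\lambda_k-\lambda_{k^*})p_{k+1}=f_0^*.
\]
Finally, $p^Tq\le\beta+\sum_i[p_i-\beta]^+q_i$ for every $\beta$. One more application of the Cauchy--Schwarz inequality bounds \eqref{eq:CS} by the expression in \eqref{eq:U1}.
\end{proof}

\section{The smallest error probability for a given maximal correlation}
\label{sec:maxcorr}

The constraint $\rho_m(X;Y)\le\rho$ corresponds to $\lambda=(\rho^2,\dots,\rho^2)$. In this case \eqref{eq:Phi} becomes
\begin{equation}\label{eq:Phirho}
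\Phi_\rho(p)\defined\max_q\Big\{p^Tq+\rho\tr\big(C_p^{1/2}C_qC_p^{1/2}\big)^{1/2}\Big\}.
\end{equation}

\begin{thm}\label{thm:exact}
For every $p$ and every $\rho\in[0,1]$, the smallest error probability over all $Y$ with $\rho_m(X;Y)\le\rho$ is $1-\Phi_\rho(p)$. If $0<\rho<1$, the objective in \eqref{eq:Phirho} is strictly concave. For its unique maximizer $q$, all entries of $P_q$ are positive, and $P_q$ is an optimal joint distribution.
\end{thm}

\begin{proof}
See Appendix \ref{apx:exact}.
\end{proof}

Two consequences compare this result with \eqref{eq:U1} and extend it to unequal principal inertias.

\begin{cor}\label{cor:strict}
If $m\ge3$, $p$ is not uniform and $0<\rho<1$, then $\Phi_\rho(p)<U_1(p,(\rho^2,\dots,\rho^2))$.
\end{cor}

\begin{proof}
Equality would force equality in \eqref{eq:CS}, so $R_pS_q$ would be a nonzero multiple of $R_q$. Then $C_q$ is a multiple of $R_pS_qS_q^TR_p^T=\rho^2C_p$, and $q_iq_j/(p_ip_j)$ is the same for all $i\ne j$. As $m\ge3$, this gives $q=p$. In that case $P_q=\rho D_p+(1-\rho)pp^T$, and the quantities in Lemma \ref{lem:sym} of Appendix \ref{apx:exact} are $\Delta_{ij}=\rho+(1-\rho)(p_i-p_j)$ for $i\ne j$. That lemma says they are symmetric, so $p$ is uniform.
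\end{proof}

\begin{cor}\label{cor:near}
For every $p$ and $0<\rho<1$ there is $\delta>0$ such that $P_c^*(p,\lambda)=\Phi(p,\lambda)$ whenever $|\lambda_k-\rho^2|<\delta$ for all $k$.
\end{cor}

\begin{proof}
As $\lambda\to(\rho^2,\dots,\rho^2)$, the maximizers in \eqref{eq:Phi} converge to the unique maximizer in \eqref{eq:Phirho}. Moreover, $S_q$ is within $\max_k|\sqrt{\lambda_k}-\rho|$ of $\rho\sum_ku_kv_k^T$ in operator norm. The latter matrix is continuous in $q$ when $q$ has positive entries (see Lemma \ref{lem:max}). Hence $P_q$ converges to the positive matrix of Theorem \ref{thm:exact}, and Theorem \ref{thm:bound} applies.
\end{proof}

\section{The largest advantage for arbitrary principal inertias}
\label{sec:general}

When the $\lambda_k$ are very unequal, the nonnegativity of the posterior becomes a real constraint. The next bound takes it into account.

\begin{defn}
Let $\beta_0\defined p_1+\lambda_1(1-p_1)$ and $\omega\defined1-p_1/\beta_0$. For $\beta>p_2$ and $2\le k\le m$, put
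\[
t_k\defined\min\Big\{1,\frac{\lambda_{k-1}}{\beta-p_k}\Big\},\qquad T(\beta)\defined\sum_{k=2}^mp_kt_k,\qquad L(\beta)\defined\max\{\beta-p_1,\ \omega\beta\},
\]
and let
\[
A(p,\lambda)\defined\inf_{\beta>p_2}\max\{L(\beta),T(\beta)\}.
\]
\end{defn}

The function $L$ is nondecreasing and $T$ is nonincreasing. So $A$ is their common value if they cross, and is $L(p_2)$ otherwise.

\begin{thm}\label{thm:general}
For all $m$, $p$ and $\lambda$, every distribution in $\calR(p,\lambda)$ satisfies
\begin{equation}\label{eq:explicit}
P_e\ge1-p_1-L(\beta)-3T(\beta)\qquad\text{for all }\beta>p_2 .
\end{equation}
Furthermore,
\begin{equation}\label{eq:twosided}
\tfrac1{16}A(p,\lambda)\le\Adv^*(p,\lambda)\le4A(p,\lambda).
\end{equation}
\end{thm}

\begin{proof}
See Appendix \ref{apx:general}.
\end{proof}

\begin{remark}
The bound \eqref{eq:U1} can be far from the truth even for maximal correlation. Let $m\ge3$, $n=m+2$, $p=(2,2,1,\dots,1)/n$ and $\lambda_k=n^{-3}$ for all $k$. At $\beta=p_1+n^{-2}$ we have $L(\beta)=n^{-2}$ and $T(\beta)\le3n^{-2}$, so $\Adv^*\le10n^{-2}$. On the other hand, $f_0^*\ge n^{-3}/2$, and so
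\[
U_1-p_1\ge\min_{x\ge0}\Big(\sqrt{f_0^*+2x^2}-x\Big)=\sqrt{f_0^*/2}\ge\tfrac12n^{-3/2}.
\]
\end{remark}

\begin{remark}\label{rem:fail}
The identity $P_c^*=\Phi$ does not extend to all $\lambda$. Let $p$ be uniform and $\lambda=(1,0,\dots,0)$. Taking $\beta=2/m$ in \eqref{eq:explicit} gives $\Adv^*\le5/m$. Taking $q=(\frac12,\frac12,0,\dots,0)$ in \eqref{eq:Phi} gives $U_1-p_1\ge\Phi-p_1\ge1/\sqrt{2m}$.
\end{remark}

\section{Optimal bounds on estimating functions}
\label{sec:functions}

The \emph{error-rate function} of a measure of information is the smallest error probability compatible with a given marginal $p$ and a given upper bound on the measure. Calmon \etal\ \cite{calmon13} asked whether it is Schur-concave in $p$ for the $k$-correlation $\lambda_1(X;Y)+\dots+\lambda_k(X;Y)$. For $k=1$ and upper bound $\rho^2$, Theorem \ref{thm:exact} identifies the error-rate function as $1-\Phi_\rho(p)$, and the answer is affirmative.

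\begin{thm}\label{thm:schur}
Let $p$ and $p'$ be pmfs on $[m]$ with positive entries, and suppose that $p'$ majorizes $p$. Then $\Phi_\rho(p')\ge\Phi_\rho(p)$ for all $\rho\in[0,1]$.
\end{thm}

\begin{proof}
By continuity we may assume $0<\rho<1$. The function $\Phi_\rho$ is symmetric, so it suffices to treat a transfer of mass from an entry $p_j$ to an entry $p_i\ge p_j$ \cite[Lemma 2.B.1]{marshall}. Write
\[
(p_i,p_j)=c\big(\cos^2\tfrac\alpha2,\sin^2\tfrac\alpha2\big),\qquad(p_i',p_j')=c\big(\cos^2\tfrac{\alpha'}2,\sin^2\tfrac{\alpha'}2\big),\qquad0<\alpha'\le\alpha\le\pi/2 .
\]
Let $V=V_q$ be optimal for $p$. Its entries are positive by Theorem \ref{thm:exact}. Let $r_i,r_j$ be its $i$-th and $j$-th rows, written as column vectors, and let $s=V^T\ones$. Define $x$, $y$ and $z$ by
\[
x=r_i+r_j,\qquad z=r_i-r_j=x\cos\alpha+y\sin\alpha .
\]
From $Vs=p$ we get $x^Ts=c$ and $y^Ts=0$. Direct substitution gives $r_ir_i^T/p_i+r_jr_j^T/p_j=(xx^T+yy^T)/c$.

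Form $V^\pm$ by replacing these two rows with rows whose sum is $x$ and whose difference is $z^\pm=x\cos\alpha'\pm y\sin\alpha'$. The identities above show that
\[
(V^\pm)^T\ones=s,\qquad V^\pm s=p',\qquad(V^\pm)^TD_{p'}^{-1}V^\pm=V^TD_p^{-1}V.
\]
So $V^\pm$ is admissible for $p'$, and it remains so after any orthogonal transformation of its columns $i$ and $j$.

Let a bar denote restriction to the coordinates $i,j$. Columns $i$ and $j$ contribute $\frac12\bar s^T\bar x+\frac12\bar s^TF\bar z$ to $J(V)$, where $F=\mathrm{diag}(1,-1)$. This is at most $\frac12\bar s^T\bar x+\frac12\|\bar s\|\|\bar z\|$. Transforming the two columns replaces $F$ by an arbitrary reflection, so for $V^\pm$ the contribution can be made equal to $\frac12\bar s^T\bar x+\frac12\|\bar s\|\|\bar z^\pm\|$. The contributions of the other columns are unchanged. By Lemma \ref{lem:relax}, it remains to show that $\max_\pm\|\bar z^\pm\|\ge\|\bar z\|$.

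On $[0,\pi/2]$, the function $\phi(t)=\max_\pm\|\bar x\cos t\pm\bar y\sin t\|^2$ has the form $c_0+c_1\cos2t+c_2\sin2t$ with $c_2\ge0$. It is therefore nondecreasing up to some point and nonincreasing afterwards, so $\phi(\alpha')\ge\min\{\phi(0),\phi(\alpha)\}$. By definition $\phi(\alpha)\ge\|\bar z\|^2$. Also $\phi(0)=\|\bar x\|^2\ge\|\bar z\|^2$, because $r_i$ and $r_j$ are nonnegative.
\end{proof}

\begin{cor}\label{cor:functions}
Let $2\le M\le m$, and let $U$ be obtained from $X$ by merging its $m-M+1$ most likely values. Over all surjective $f:[m]\to[M]$ and all $Y$ with $\rho_m(X;Y)\le\rho$, the smallest error probability of estimating $f(X)$ from $Y$ is exactly $1-\Phi_\rho(p_U)$.
\end{cor}

\begin{proof}
For $l<M$, any $l$ values of $f(X)$ have total probability at least the sum of the $l$ smallest $p_i$. Hence $p_U$ majorizes $p_{f(X)}$. The DPI and Theorems \ref{thm:exact} and \ref{thm:schur} now give the lower bound. For equality, take $f(X)=U$ and generate $Y$ from $U$ by the optimal channel for $p_U$. Then $\rho_m(X;Y)\le\rho_m(U;Y)\le\rho$.
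\end{proof}

\section{Concluding remarks}
\label{sec:conclusion}

Under a maximal correlation constraint, the smallest error probability is now known exactly, both for $X$ and for its functions with a given number of values. For general principal inertias we have an exact value only when a matrix $P_q$ as in Theorem \ref{thm:bound} is nonnegative, as it is in Corollary \ref{cor:near}. Remark \ref{rem:fail} shows that the same formula cannot hold everywhere. In the remaining cases Theorem \ref{thm:general} determines the advantage up to constants, which we have not optimized, and the exact value is open. Schur-concavity of the error-rate function for $k$-correlation with $k\ge2$ is also open.

\appendices
\section{Proof of Theorem \ref{thm:exact}}
\label{apx:exact}

If $\rho=0$, then $\Phi_0(p)=p_1$, which a constant $Y$ attains. If $\rho=1$, then $Y=X$ is allowed and $\Phi_1(p)\le U_1\le1$, as $\beta=0$ in \eqref{eq:U1} shows. From now on we fix $0<\rho<1$ and put $\varepsilon\defined1-\rho^2$. In this appendix $p$ ranges over all pmfs with positive entries, in any order.

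By Theorem \ref{thm:bound}, the task is to prove that $P_q$ is positive. We shall show that the inverse of the matrix of posteriors has negative off-diagonal entries. This holds for uniform $p$, and we show that it cannot cease to hold as $p$ varies.

We use the following standard fact \cite[Ch. 6]{berman}. Call $N$ an \emph{M-matrix} if its off-diagonal entries are nonpositive and $Nx$ is positive for some positive vector $x$. Such a matrix has a positive diagonal and an entrywise nonnegative inverse. Principal submatrices of $N$ are M-matrices, and so is $N+cI$ for $c\ge0$.

\begin{lem}\label{lem:max}
The objective in \eqref{eq:Phirho} is strictly concave, and its maximizer $q$ has positive entries. Both $q$ and $P_q$ depend continuously on $p$.
\end{lem}

\begin{proof}
The objective equals $p^Tq+\rho\tr(R_p^TC_qR_p)^{1/2}$. We have
\begin{equation}\label{eq:Cconc}
C_{(1-t)q+tq'}=(1-t)C_q+tC_{q'}+t(1-t)(q-q')(q-q')^T .
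\end{equation}
The kernel of $R_p^T$ is spanned by $\ones$, so $R_p^T(q-q')\ne0$ for $q\ne q'$. The trace of the square root is concave on positive semidefinite matrices, and it strictly increases when a nonzero one is added. Strict concavity follows.

Suppose that $q$ has a zero entry. Then $\sigma_d(q)=0$. Put $q^t=(1-t)q+tp$ and $p_{\min}=\min_ip_i$. On $\sqrt p^{\perp}$ we have $R_p^TC_pR_p=(R_p^TR_p)^2\succeq p_{\min}^2I$, so \eqref{eq:Cconc} gives $\sigma_k(q^t)^2\ge(1-t)\sigma_k(q)^2+tp_{\min}^2$. Passing from $q$ to $q^t$ therefore increases the objective by at least $\rho p_{\min}\sqrt t-O(t)$, and $q$ is not a maximizer.

The maximizer is unique and the objective is jointly continuous, so $q$ is continuous in $p$. For positive $p$ and $q$, the matrix $R_p^TR_q$ has rank $d$. Its polar factor $\sum_ku_kv_k^T$ is therefore well defined and continuous in $(p,q)$, and so is $P_q$.
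\end{proof}

Let $q$ be the maximizer. Define the matrix of posteriors $\Pi\defined D_q^{-1}P_q^T$, and let $h_i\defined\Pi_{ii}$. Since $S_qS_q^T=\rho^2(I-\sqrt p\sqrt p^{\,T})$,
\begin{equation}\label{eq:gram}
\Pi\ones=\ones,\qquad\Pi^Tq=p,\qquad\Pi^TD_q\Pi=V_qV_q^T=G\defined\rho^2D_p+\varepsilon pp^T .
\end{equation}

\begin{lem}\label{lem:sym}
The numbers $\Delta_{ij}\defined h_i-\Pi_{ij}$ satisfy $\Delta_{ij}=\Delta_{ji}\ge0$. In particular, $h_i>0$.
\end{lem}

\begin{proof}
For every orthogonal $O$ the matrix $V_qO$ is admissible, so $J(V_qO)\le J(V_q)$. Note that $[V_q]_{ji}=\sqrt{q_i}\,\Pi_{ij}$. If columns $i$ and $j$ are rotated by an angle $t$, the derivative of $J$ at $t=0$ is $\pm\sqrt{q_iq_j}(\Delta_{ij}-\Delta_{ji})$, which must vanish. Exchanging the two columns changes $J$ by $-(q_i+q_j)\Delta_{ij}$, so $\Delta_{ij}\ge0$. Thus $h_i$ is the largest entry of a row with sum $1$.
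\end{proof}

Now put
\[
E\defined\Pi D_p^{-1}-\varepsilon\ones\ones^T .
\]
Since $G^{-1}=\rho^{-2}(D_p^{-1}-\varepsilon\ones\ones^T)$, we have $E=\rho^2\Pi G^{-1}$. Then \eqref{eq:gram} gives
\begin{gather}
E^TD_q\Pi=\rho^2I,\qquad E\Pi^T=\rho^2D_q^{-1},\label{eq:inv}\\
E^TD_qE=\rho^2(D_p^{-1}-\varepsilon\ones\ones^T),\label{eq:EE}\\
Ep=E^Tq=\rho^2\ones.\label{eq:sums}
\end{gather}
Lemma \ref{lem:sym} says that $\Pi+\ones h^T$ is symmetric. Multiplying by $E^TD_q$ on the left and by $D_qE$ on the right shows that $D_qE+\ones\gamma^T$ is symmetric too, where $\gamma\defined E^TD_qh$. With $\eta\defined h+\varepsilon p$, these two symmetries read
\begin{align}
p_jE_{ij}-p_iE_{ji}&=\eta_i-\eta_j,\label{eq:S1}\\
q_iE_{ij}-q_jE_{ji}&=\gamma_i-\gamma_j.\label{eq:S2}
\end{align}

\begin{lem}\label{lem:key}
If $E_{ij}\le0$ for all $i\ne j$, then $E_{ij}<0$ for all $i\ne j$.
\end{lem}

\begin{proof}
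By \eqref{eq:inv} and \eqref{eq:sums}, the matrices $E$, $E^T$ and $N\defined\Pi^{-1}=\rho^{-2}E^TD_q$ are M-matrices.

We first show that $\Delta$ satisfies the triangle inequality. Fix $k$, and put $\Gamma_{ij}=\Pi_{ij}-\Pi_{ik}\Pi_{kj}/h_k$ for $i,j\ne k$. This Schur complement is the inverse of $N$ with row and column $k$ removed, so it is nonnegative. Its $i$-th row sum is $1-\Pi_{ik}/h_k$, which is therefore nonnegative as well. Hence, for $i,j\ne k$,
\begin{equation}\label{eq:tri}
\Delta_{ik}+\Delta_{kj}-\Delta_{ij}=h_k-\Pi_{ik}-\Pi_{kj}+\Pi_{ij}=\Gamma_{ij}+\Big(1-\frac{\Pi_{ik}}{h_k}\Big)\Delta_{kj}\ge0 .
\end{equation}

Suppose now that $E_{ab}=0$ for some $a\ne b$, and let $\calI=[m]\setminus\{a,b\}$. The $(a,b)$ entry of \eqref{eq:EE} is
\[
q_bE_{ba}E_{bb}+\sum_{k\in\calI}q_kE_{ka}E_{kb}=-\rho^2\varepsilon<0 .
\]
The sum is nonnegative, so $\theta\defined-E_{ba}>0$. By \eqref{eq:S1} and \eqref{eq:S2},
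\begin{equation}\label{eq:theta}
\eta_a-\eta_b=p_a\theta,\qquad\gamma_a-\gamma_b=q_b\theta .
\end{equation}

\emph{Case 1: $E_{aa}\le E_{bb}$.} Let $x=D_qE(e_a-e_b)$, so that $x_a=q_aE_{aa}$ and $x_b=-q_b(E_{bb}+\theta)$. For $l\in\calI$, \eqref{eq:EE} gives $\sum_kE_{kl}x_k=0$, while \eqref{eq:S2} and \eqref{eq:theta} give
\[
x_l=q_aE_{al}-q_bE_{bl}-q_b\theta .
\]
Eliminating $E_{al}$ between these two equations, we obtain
\[
\sum_{k\in\calI}E_{kl}x_k+E_{aa}x_l=q_b\big[(E_{bb}+\theta-E_{aa})E_{bl}-\theta E_{aa}\big]\le0,\qquad l\in\calI .
\]
The matrix of this system is an M-matrix, so $x_k\le0$ for all $k\in\calI$. On the other hand, \eqref{eq:sums}, \eqref{eq:inv} and \eqref{eq:theta} give $x^T\ones=0$, $x^T\Pi=\rho^2(e_a-e_b)^T$ and $x^Th=q_b\theta$. Therefore
\[
\sum_{k=1}^mx_k(\Delta_{ka}+\Delta_{kb}-\Delta_{ab})=2x^Th-x^T\Pi(e_a+e_b)-\Delta_{ab}\,x^T\ones=2q_b\theta>0 .
\]
The terms with $k=a,b$ vanish, and the others are nonpositive by \eqref{eq:tri}. This is a contradiction.

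\emph{Case 2: $E_{aa}>E_{bb}$.} Let $y=\Pi^T(e_a-e_b)$ and $c=E_{aa}+\theta$. Then $y_k=p_k(E_{ak}-E_{bk})$, and in particular $y_a=cp_a$ and $y_b=-p_bE_{bb}$. For $l\in\calI$, \eqref{eq:inv} gives $\sum_kE_{lk}y_k=0$, while \eqref{eq:S1} and \eqref{eq:theta} give
\[
y_l=p_aE_{la}-p_bE_{lb}+p_a\theta .
\]
Eliminating $E_{la}$, we obtain
\[
\sum_{k\in\calI}E_{lk}y_k+cy_l=(E_{bb}-c)p_bE_{lb}+cp_a\theta\ge0,\qquad l\in\calI .
\]
Again the system has an M-matrix, so $y_k\ge0$ for all $k\in\calI$. Since $y^T\ones=0$, Lemma \ref{lem:sym} yields
\[
0\ge y_a+y_b=h_a-\Pi_{ba}+\Pi_{ab}-h_b=2(h_a-h_b).
\]
But $h_a-h_b+\varepsilon(p_a-p_b)=p_a\theta>0$ by \eqref{eq:theta}, so $p_a>p_b$. Then $E_{aa}=h_a/p_a-\varepsilon<h_b/p_b-\varepsilon=E_{bb}$, which is again a contradiction.
\end{proof}

To finish, consider the set of $p$ for which all off-diagonal entries of $E$ are negative. Within the set of positive pmfs it is open by Lemma \ref{lem:max}, and closed by Lemmas \ref{lem:max} and \ref{lem:key}. It contains the uniform pmf. Indeed, there $q=p$ by uniqueness and symmetry, so $\Pi=\rho I+(1-\rho)\ones p^T$ and $E_{ij}=\rho^2-\rho<0$ for $i\ne j$. The positive pmfs form a connected set, so the property holds for every $p$.

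Thus $N=\Pi^{-1}$ is an M-matrix with negative off-diagonal entries, and $\Pi$ is nonnegative. For $i\ne j$, the identity $N\Pi=I$ gives $N_{ii}\Pi_{ij}\ge-N_{ij}h_j>0$. All entries of $\Pi$, and hence of $P_q$, are positive. \hfill$\square$

\section{Proof of Theorem \ref{thm:general}}
\label{apx:general}

\subsection{The upper bound on the advantage}

We need a bound for the largest entry of a nonnegative vector that lies near a subspace. The weights in the next lemma are a D-optimal design \cite{kw}.

\begin{lem}\label{lem:design}
Let $\calV\subseteq\Reals^n$ be a subspace of dimension $r\ge1$. There are weights $\mu_l\ge0$ with $\sum_l\mu_l=r$ such that every nonnegative $x\in\Reals^n$ satisfies
\[
\max_ix_i\le\mu^Tx+\sqrt2\,\dist(x,\calV).
\]
\end{lem}

\begin{proof}
Write $\calV=\{(a_1^Tz,\dots,a_n^Tz):z\in\Reals^r\}$. Choose $\mu$ to maximize $\det\sum_l\mu_la_la_l^T$ subject to $\mu_l\ge0$ and $\sum_l\mu_l=r$. After a change of basis, $\sum_l\mu_la_la_l^T=I$. The optimality conditions say that $\|a_l\|^2$ takes its largest value at every $l$ with $\mu_l>0$. Taking traces shows that this value is $1$. Since $\mu_la_la_l^T\preceq I$, we also get $\mu_l\le1$.

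Fix $i$ and put $\psi_l=\mu_la_i^Ta_l$. Then $\psi_l\le\mu_l$, $\psi_i\ge0$, and
\[
\|\psi\|^2\le\sum_l\mu_l(a_i^Ta_l)^2=\|a_i\|^2\le1 .
\]
Hence $\|e_i-\psi\|^2\le2$. Moreover $\sum_l\psi_la_l=a_i$, so $e_i-\psi$ is orthogonal to $\calV$. The claim follows from $x_i=\psi^Tx+(e_i-\psi)^Tx$.
\end{proof}

Fix a distribution in $\calR(p,\lambda)$ and $\beta>p_2$, and write $L=L(\beta)$, $T=T(\beta)$. On $\sqrt p^{\perp}$, the eigenvalues of $D_p^{-1/2}\Cov(Z)D_p^{-1/2}$ are the principal inertias. Thus
\begin{equation}\label{eq:expand}
Z=p+D_p^{1/2}\sum_{k=1}^d\xi_kw_k,
\end{equation}
where the $w_k$ are orthonormal vectors and the $\xi_k$ are uncorrelated, with mean zero and $\EE[\xi_k^2]\le\lambda_k$. For every $b$,
\begin{equation}\label{eq:split}
1-P_e-p_1=\EE\Big[\max_{k\ge2}Z_k-Z_1\Big]^+\le\EE\Big[\max_{k\ge2}Z_k-b\Big]^++\EE[b-Z_1]^+ .
\end{equation}
We repeatedly use the inequality $[x-c]^+\le x^2/(4c)$, valid for $c>0$.

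We begin with the last term of \eqref{eq:split}. If $b<\beta\le s$, then, since $Z_1\ge0$,
\[
[b-Z_1]^+\le\frac{([\beta-Z_1]^+)^2}{4(\beta-b)}\le\frac{\beta^2(1-Z_1/s)^2}{4(\beta-b)} .
\]
By \eqref{eq:form}, $\Var Z_1\le\lambda_1p_1(1-p_1)$, that is, $\EE[Z_1^2]\le p_1\beta_0$. For $s=\max\{\beta,\beta_0\}$ this gives $\EE[(1-Z_1/s)^2]\le1-p_1/s=L/\beta$. For $s=\max\{\beta,p_1\}$ it gives $\beta^2\EE[(1-Z_1/s)^2]\le([\beta-p_1]^+)^2+\lambda_1\beta$. Therefore
\begin{equation}\label{eq:scarf}
\EE[b-Z_1]^+\le\frac{\min\big\{\beta L,\ ([\beta-p_1]^+)^2+\lambda_1\beta\big\}}{4(\beta-b)} .
\end{equation}
Note that $\lambda_{k-1}/(\beta-p_k)$ is nonincreasing in $k$.

\emph{Case 1: $\lambda_1<\beta-p_2$.} Here $t_k=\lambda_{k-1}/(\beta-p_k)$ for all $k$. Take $b=(\beta+p_2)/2$, so that $b-p_k\ge(\beta-p_k)/2$ for $k\ge2$. Then
\[
\EE\Big[\max_{k\ge2}Z_k-b\Big]^+\le\sum_{k\ge2}\frac{\Var Z_k}{2(\beta-p_k)}\le\sum_{k\ge2}\frac{\lambda_{k-1}p_k}{2(\beta-p_k)}=\frac T2 .
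\]
The second step uses \eqref{eq:expand}, von Neumann's inequality and the fact that $p_k/(\beta-p_k)$ is nonincreasing for $k\ge2$. If $\beta\ge2p_2$, the first estimate in \eqref{eq:scarf} is at most $L$. If $\beta<2p_2$, the second is at most $L/2+\lambda_1p_2/(\beta-p_2)\le L/2+T$. In both cases \eqref{eq:split} is at most $L+\frac32T$.

\emph{Case 2: $\lambda_1\ge\beta-p_2$.} Let $j\ge2$ be the largest index with $t_j=1$, and take $b=\beta/2$. By \eqref{eq:scarf}, $\EE[b-Z_1]^+\le L/2$. If $j=m$, the other term of \eqref{eq:split} is at most $\sum_{k\ge2}p_k=T$.

Suppose that $j<m$, and let a prime denote restriction to the coordinates $j+1,\dots,m$. Let $\calV$ be spanned by $p'$ and by $(D_p^{1/2}w_k)'$ for $k<j$, so that $1\le\dim\calV\le j$. Put $\delta=\dist(Z',\calV)$. By \eqref{eq:expand} and von Neumann's inequality,
\[
\EE[\delta^2]\le\sum_{k=j}^d\lambda_k\big\|(D_p^{1/2}w_k)'\big\|^2\le\sum_{k=j}^d\lambda_kp_{k+1}\le\beta\sum_{k>j}p_kt_k .
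\]
Lemma \ref{lem:design} gives
\[
\Big[\max_{k\ge2}Z_k-b\Big]^+\le\sum_{k=2}^jZ_k+\mu^TZ'+[\sqrt2\,\delta-b]^+\le\sum_{k=2}^jZ_k+\mu^TZ'+\frac{\delta^2}\beta .
\]
Since $\EE[\mu^TZ']\le jp_j\le2\sum_{k=2}^jp_k$, the expectation of the right-hand side is at most $3T$.

This proves \eqref{eq:explicit}, and with it the upper bound in \eqref{eq:twosided}.

\subsection{The lower bound on the advantage}

If $\lambda_1=0$, then $A=0$. Assume $\lambda_1>0$, and let $\beta$ be the infimum of the points of $(p_2,\infty)$ at which $L\ge T$. Then $A\le L(\beta)$, and $T(\beta)=L(\beta)$ unless $\beta=p_2$. We again write $L$ and $T$ for the values at $\beta$. It suffices to construct $Y$ with values in $[m]$, with joint distribution in $\calR(p,\lambda)$, such that $\Pr\{Y=X\}\ge p_1+L/16$. Put
\[
\kappa\defined\frac{\omega}{1-p_1}=\frac{\lambda_1}{\beta_0}\le1 .
\]

\emph{Case 1: $\beta\le\min\{\beta_0,2p_2\}$.} When $X\ne1$, let $Y=2$ with probability $\kappa$. In all other cases let $Y=1$. The only nonzero principal inertia is the squared correlation of the indicators of $\{X\ne1\}$ and $\{Y=2\}$, which equals $p_1\kappa/(1-\omega)=\lambda_1$. Also $\Pr\{Y=X\}-p_1=\kappa p_2\ge\omega\beta/2=L/2$.

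In the two remaining cases $\beta>p_2$, so $T=L$. We use channels of the form
\[
p_{Y|X}(k|x)=a_k1_{\{x=k\}}+\nu_k\big(1-\chi1_{\{x=1\}}\big),\qquad k\ge2,
\]
where $\chi\in\{0,1\}$ and the remaining probability goes to $Y=1$. Let $q$ be the pmf of $Y$, and omit outputs of probability zero. For $f$ with mean zero and $k\ge2$, we have $c_k\defined\EE[f(X)1_{\{Y=k\}}]=a_kp_kf(k)-\chi\nu_kp_1f(1)$. By the Cauchy--Schwarz inequality,
\begin{equation}\label{eq:Qbound}
Q(f)=\sum_{k\ge2}\frac{c_k^2}{q_k}+\frac1{q_1}\Big(\sum_{k\ge2}c_k\Big)^2\le\frac1{q_1}\sum_{k\ge2}\frac{c_k^2}{q_k}.
\end{equation}
By the Courant--Fischer theorem, $\lambda_l(X;Y)\le\lambda_l$ follows once $Q(f)\le\lambda_l\EE[f(X)^2]$ for all mean-zero $f$ satisfying some $l-1$ linear conditions.

\emph{Case 2: $\beta>\beta_0$.} Here $T=\beta-p_1$. Take
\[
\chi=0,\qquad a_k=\frac{t_k}4,\qquad\nu_k=\frac{p_kt_k}{8(\beta-p_k)} .
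\]
Then $\sum_k\nu_k\le1/8$, so the channel is well defined and $q_1\ge5/8$. Since $q_k\ge\nu_k$, we have $a_k^2p_k/q_k\le t_k(\beta-p_k)/2\le\lambda_{k-1}/2$. Hence \eqref{eq:Qbound} gives
\[
Q(f)\le\sum_{k\ge2}\lambda_{k-1}p_kf(k)^2 .
\]
The conditions $f(2)=\dots=f(l)=0$ show that $\lambda_l(X;Y)\le\lambda_l$ for every $l$. Finally,
\[
\Pr\{Y=X\}-p_1=\sum_{k\ge2}\big[a_kp_k-\nu_k(p_1-p_k)\big]\ge\frac T4-\frac T8=\frac L8 .
\]

\emph{Case 3: $2p_2<\beta\le\beta_0$.} Here $T=\omega\beta$. Let $\calK$ be one of the sets $\{2\}$ and $\{3,\dots,m\}$, chosen so that $\sum_{k\in\calK}p_kt_k\ge T/2$. Take $a_k=\nu_k=0$ for $k\notin\calK$, and
\[
\chi=1,\qquad a_k=\frac{t_k}8,\qquad\nu_k=\frac{p_kt_k}{8\beta(1-p_1)}\qquad(k\in\calK).
\]
Then $\sum_k\nu_k\le\kappa/8$, so the channel is well defined and $q_1\ge3/4$. Since $q_k\ge\nu_k(1-p_1)$ and $\beta-p_k\ge\beta/2$, we have
\[
a_k^2p_k/q_k\le t_k\beta/8\le\lambda_{k-1}/4 .
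\]
Let $f$ have mean zero and variance one. Then $p_1f(1)^2\le1-p_1$, so
\[
\sum_k\frac{\nu_k^2p_1^2f(1)^2}{q_k}\le p_1\sum_k\nu_k\le\frac{p_1\kappa}8\le\frac{\lambda_1}8 .
\]
By \eqref{eq:Qbound} and the triangle inequality,
\[
Q(f)\le\frac43\Big(\frac12+\frac1{\sqrt8}\Big)^2\lambda_1<\lambda_1 .
\]
If $\calK=\{2\}$, then $Y$ is binary and the other principal inertias vanish. Otherwise, for $l\ge2$, impose the $l-1$ conditions $f(1)=0$ and $f(3)=\dots=f(l)=0$. Then \eqref{eq:Qbound} gives $Q(f)\le\frac13\sum_{k>l}\lambda_{k-1}p_kf(k)^2\le\lambda_l$. So the joint distribution lies in $\calR(p,\lambda)$. Since $Y=1$ whenever $X=1$,
\[
\Pr\{Y=X\}-p_1\ge\sum_{k\in\calK}a_kp_k\ge\frac L{16}.
\]
This completes the proof. \hfill$\square$

\end{document}
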